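# The k-Means Method in the Plane: Tight Bounds, Even for Small Spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lloyd's $k$-means method is the standard heuristic for clustering, although it can be exponentially slow. Har-Peled and Sadri conjectured that its running time is polynomial in the number $n$ of points and their spread, the ratio of the largest to the smallest distance. The conjecture holds on the line and fails in three or more dimensions.

We settle the remaining case. There are planar sets of spread $O(n)$ on which the method needs $2^{\Omega(n)}$ iterations. More generally, for $4\le k\le n/2$ we show that the worst-case number of iterations in the plane is $(n/k)^{\Theta(k)}$, with or without the restriction to spread $O(n)$. The previous bounds were $2^{\Omega(k)}$, on sets of exponential spread, and $n^{O(k)}$.

## 1 Introduction

Grouping similar data points is a basic task in statistics, signal processing, and machine learning. The most popular tool for it is the $k$-means method of Lloyd [9]. It maintains $k$ centers and repeats two steps: every point joins its nearest center, and every center moves to the average of its points. Like the opinion dynamics of Hegselmann and Krause [7], this is an averaging process in which the positions and the sets being averaged evolve together.

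The method always terminates, and in practice it does so quickly. In the worst case it is exponentially slow, even in the plane [13]. The known planar instances, however, contain distances of exponentially different sizes. Har-Peled and Sadri [6] conjectured that the running time is polynomial in $n$ and the spread, which would exclude such data.

In this paper we show that small spread does not help in the plane. We also determine the worst-case number of iterations there, which is
$$(n/k)^{\Theta(k)}.$$

### 1.1 Related Work

**Bounds in Terms of $n$ and $k$.** Inaba, Katoh, and Imai [8] count Voronoi partitions, which bounds the number of iterations in $\mathbb R^d$ by $n^{O(kd)}$. Arthur and Vassilvitskii [3] give a lower bound of $2^{\Omega(\sqrt n)}$ in high dimension. Vattani [13] proves $2^{\Omega(k)}$ in the plane, with $k=\Theta(n)$. He asks whether larger gadgets can give a bound for $k=o(n)$ that matches the counting argument. To the best of our knowledge, this has remained open.

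**Bounds in Terms of the Spread.** For spread $\Delta$, Har-Peled and Sadri [6] prove a bound of $O(n\Delta^2)$ on the line. Their conjecture was refuted in high dimension in [3] and for all $d\ge3$ in [13]. These proofs add a dimension and replace each point by two mirror images. Applied to a planar instance, this technique leaves the plane, and we know of no earlier result that decides the case $d=2$.

**Opinion Dynamics.** Potential functions give polynomial bounds for Hegselmann-Krause systems in every dimension [5, 11]. Our Lemma 4 parallels the analysis of asynchronous systems by Berenbrink et al. [4]. They bound the drop of the potential by the weighted squared movement and project the system to one dimension. Then they sum the movements on one side of a cut, so that all internal terms cancel.

**Other Analyses of $k$-Means.** The method has polynomial smoothed complexity [2], while computing its outcome is PSPACE-complete [12]. The related Hartigan-Wong method can be exponentially slow on the line [10].

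### 1.2 Model and Notation

An instance consists of a set $X\subset\mathbb R^2$ of $n$ distinct points and $k$ initial centers. The *spread* $\Delta$ is the diameter of $X$ divided by the smallest distance between two of its points.

An *iteration* assigns each point to its nearest center, breaking ties by the smallest index. It then discards centers without points and moves every other center to the mean of its cluster. The method stops when the clustering does not change. Our lower-bound instances have no ties and no empty clusters.

For a clustering $\mathcal C=(C_1,\dots,C_k)$ with means $c_1,\dots,c_k$, the *potential* is
$$\Phi(\mathcal C)=\sum_j\sum_{p\in C_j}\|p-c_j\|^2 .$$

### 1.3 Our Contribution

We first sharpen the counting bound in the plane.

**Theorem 1.** *For $k\le n/2$, the $k$-means method stops after $(n/k)^{O(k)}$ iterations on every planar instance.*

Our main result is a matching lower bound on sets of small spread.

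**Theorem 2.** *There is a constant $c>0$ such that for all $4\le k\le n/2$ there is a planar instance with $n$ points, $k$ centers, and spread $O(n)$ that needs at least $\frac12(n/k)^{ck}$ iterations.*

Thus for $4\le k\le n^{1-\varepsilon}$ the bound $n^{O(k)}$ of [8] is tight in every fixed dimension $d\ge2$, up to the constant in the exponent. This is the bound Vattani asked for.

Every set of $n$ planar points has spread $\Omega(\sqrt n)$. The conjecture of Har-Peled and Sadri fails even at this extreme.

**Corollary 3.** *There are planar instances of spread $O(n)$ that need $2^{\Omega(n)}$ iterations, and planar instances of spread $O(\sqrt n)$ that need $2^{\Omega(\sqrt n)}$ iterations.*

In [4], projection and cancellation show that the movement is always large. For $k$-means, similar steps show how points must be exchanged if the movement is to be small (Lemma 4), and our instance exchanges them in this way.

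The new ingredient is a simultaneous exchange among three clusters that meet at a Voronoi vertex. Its vertical projection cancels exactly, while its horizontal projection pushes one center against the direction of the other two. The mirror pairs in Lemma 5 come from [3, 13]. The plan of letting each gadget restart the next smaller one is Vattani's [13].

## 2 Movement and Projection

We proceed in two steps. Lemma 4 relates the potential to the projected movement, as in [4]. Lemma 5 reduces our task to a projected system.

Suppose a cluster $C_j$ with mean $c_j$ is replaced by a set $C_j'$ with mean $c_j'$. The terms $p-c_j$ sum to zero over $C_j$, so
$$F_j:=|C_j'|\,(c_j'-c_j)=\sum_{p\in C_j'\setminus C_j}(p-c_j)-\sum_{p\in C_j\setminus C_j'}(p-c_j).\tag{1}$$
Only points that cross the boundary of the cluster contribute. If $C_j'$ is empty, we put $F_j=0$.

**Lemma 4.** *If an iteration turns $\mathcal C$ into $\mathcal C'$, then for every unit vector $u$,*
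$$\Phi(\mathcal C)-\Phi(\mathcal C')\ \ge\ \sum_j|C_j'|\,\|c_j'-c_j\|^2\ \ge\ \frac1n\Big(\sum_j|\langle F_j,u\rangle|\Big)^2 .$$

*Proof.* Every point joins a nearest center. Hence
$$\Phi(\mathcal C)\ge\sum_j\sum_{p\in C_j'}\|p-c_j\|^2=\Phi(\mathcal C')+\sum_j|C_j'|\,\|c_j'-c_j\|^2 .$$
The second inequality follows from Cauchy-Schwarz and $\|F_j\|\ge|\langle F_j,u\rangle|$. ∎

If the smallest distance is $1$, then $\Phi\le n\Delta^2$. In an exponentially long run with small spread, the projections of (1) must therefore cancel almost exactly in almost all iterations. We will make the vertical projection cancel by design and shrink the horizontal one by scaling.

**Projected Systems.** A *site* $p$ has a weight $w_p\in\mathbb N$, a position $x_p$, a height $h_p$, and a tag $y_p$. The *center* of a set $C$ of sites is the pair $(\bar x_C,\bar y_C)$ of its weighted mean position and weighted mean tag. We call $C$ *balanced* if $\sum_{p\in C}w_ph_p=0$. Define
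$$\operatorname{cost}(p,C)=(x_p-\bar x_C)^2-2h_p\,\bar y_C .$$

A sequence of partitions of the sites into $k$ nonempty indexed clusters is a *$\kappa$-robust run* if the following hold.

1. All clusters are balanced.
2. In each step, every site joins the cluster of strictly smallest cost with respect to the previous partition.
3. Condition 2 remains true if $h_p$ is replaced, in the cost of $p$, by any number within distance $\kappa$ of it.

**Lemma 5.** *Let $W\in\mathbb N$. Suppose the sites have total weight $n/2$ and their heights are multiples of $1/W$ in $[-1,5]$. Then every $\frac1{20W}$-robust run is reproduced, step by step, by the $k$-means method on a set of $n$ planar points of spread at most $180Wn$.*

*Proof.* Let $N=20Wn$. For each unit of weight of each site $p$, choose an integer $a\in[1,n]$ such that neither of the two numbers $h_p\pm a/N$ has been used yet. This is possible because fewer than $n$ numbers have been used, and each excludes at most one value of $a$. For each of the two numbers $g$, create the point
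$$(\varepsilon x_p,\ g+\varepsilon^2y_p).$$

The points of a balanced cluster $C$ have mean $(\varepsilon\bar x_C,\varepsilon^2\bar y_C)$. The squared distance from the point above to this mean is
$$(g+\varepsilon^2y_p)^2+\varepsilon^2\big[(x_p-\bar x_C)^2-2g\,\bar y_C\big]+\varepsilon^4\,\bar y_C(\bar y_C-2y_p).$$
The first term does not depend on $C$, and $|g-h_p|\le\frac1{20W}$. The run involves only finitely many strict inequalities. So for small $\varepsilon>0$, the method reproduces the run when started from the means of its first partition.

As $\varepsilon\to0$, the points tend to distinct points $(0,g)$ with $g\in\frac1N\mathbb Z\cap[-2,6]$. Hence the spread is at most $9N$ for small $\varepsilon$. ∎

## 3 Upper Bound

We show that every clustering is determined by its restriction to $4k$ points, using the standard support-vector argument. We then count these restrictions with a theorem of Ajtai, Chvátal, Newborn, and Szemerédi [1]: there is a constant $b$ such that any $z$ planar points in general position span at most $b^z$ crossing-free straight-line graphs.

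*Proof of Theorem 1.* If an iteration leaves $\Phi$ unchanged, then by Lemma 4 no center moves, and the next iteration is the last. So the number of iterations exceeds the number of distinct partitions that occur by at most two.

Consider such a partition, with $r\le k$ nonempty clusters, and let $j(p)$ be the cluster of $p$. There are affine functions $g_1,\dots,g_r$ with
$$g_{j(p)}(p)-g_j(p)\ge1\qquad\text{for all }p\in X\text{ and }j\ne j(p).\tag{2}$$
Indeed, take a large multiple of $2\langle p,c_j\rangle-\|c_j\|^2-j\delta$, where the $c_j$ are the centers that produced the partition and $\delta>0$ is small.

Let $g^*\in\mathbb R^{3r}$ be the solution of (2) with minimum norm. It is a nonnegative combination of the normals of tight constraints. By Carathéodory's theorem, $3r$ of these constraints suffice. Thus $g^*$ is also the minimum-norm solution of every subsystem that contains them.

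Let $Y$ consist of the points in these constraints and one point from each cluster. Then $|Y|\le4k$. The partition induced on $Y$ determines $g^*$ up to the order of the clusters, and hence determines the partition of $X$.

Now fix $Y$. Perturb it into general position with distinct first coordinates, so slightly that each of its finitely many strictly separable partitions remains strictly separable. The classes of such a partition have disjoint convex hulls. Joining the points of each class from left to right gives a crossing-free graph whose components are the classes. So $Y$ has at most $b^{4k}$ such partitions, and the total number is at most
$$b^{4k}\sum_{z\le4k}\binom nz\le b^{4k}\Big(\frac nk\Big)^{4k}\Big(1+\frac kn\Big)^n\le\Big(\frac{e^{1/4}\,b\,n}{k}\Big)^{4k}.$$
Since $n/k\ge2$, this is $(n/k)^{O(k)}$. ∎

## 4 Lower Bound

We derive Theorem 2 from the following statement.

**Proposition 6.** *There is an integer $D\ge1$ such that for all integers $m\ge2$ and $L\ge1$ there is a planar instance with $2L+1$ centers, at most $Lm^D$ points, and spread at most $Lm^D$ that needs at least $m^L$ iterations.*

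The proof has three steps. We define a counter with $L$ levels and show that it runs for at least $m^L$ steps. Next we encode its states as partitions of sites. Finally we show that these partitions form a robust run. Throughout, let
$$J=4m,\qquad K=7m-\tfrac12,\qquad U=2000m^3,\qquad H=100m^2U,\qquad\sigma=UJ .$$

**The Counter.** Each level has three variables $P,S,Z$ and an output $Q=S-2Z$. The variable $P$ takes the values $P_\ell=\ell$ for $0\le\ell\le3m+1$ and $P_{3m+2}=K$. The following states occur, where $0\le j<m$.

| state | $P$ | $S$ | $Z$ | $Q$ |
|---|---|---|---|---|
| $(j,1)$ | $3j+1$ | $2j$ | $j$ | $0$ |
| $(j,2)$ | $3j+2$ | $2j$ | $j$ | $0$ |
| $(j,3)$ | $3j+2$ | $2j+1$ | $j$ | $1$ |
| $(j,4)$ | $3j+2$ | $2j+2$ | $j$ | $2$ |
| $(j,5)$ | $3j+3$ | $2j+2$ | $j$ | $2$ |
| $\mathsf F$ | $K$ | $2m$ | $m-1$ | $2$ |
| $\mathsf R_1$ | $3m+1$ | $2m$ | $m-1$ | $2$ |
| $\mathsf R_2$ | $0$ | $2m$ | $0$ | $2m$ |

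Level $i$ reads the output $Q^+$ of level $i+1$ and the value $P^-$ of the variable $P$ at level $i-1$. At the ends we fix $Q^+=1$ for level $L$ and $P^-=K$ for level $1$. Informally, output $0$ resets the level below, output $1$ lets it run, and $P=K$ reports that a level has finished.

All levels update simultaneously. Each computes
$$\Lambda=P+JQ^++S/U,\qquad\Gamma=UP+2S+2Q+P^-/J .$$
The new values are as follows.

- The new $P$ is $P_\ell$, where $\ell$ counts the thresholds $\alpha_1<\dots<\alpha_{3m+2}$ below $\Lambda$.
- The new $S$ counts the thresholds $\beta_1<\dots<\beta_{2m}$ below $\Gamma$.
- The new $Z$ is $\zeta(P)$, evaluated at the old $P$. Here $\zeta(3m+1)=0$, and $\zeta(P)=\min\{\lfloor P/3\rfloor,m-1\}$ otherwise.

For $0\le j<m$, the thresholds are
$$\alpha_{3j+1}=J+3j-\tfrac12,\qquad\alpha_{3j+2}=J+3j+\tfrac12,\qquad\alpha_{3j+3}=J+3j+2+\frac{2j+3/2}{U},$$
$$\beta_{2j+1}=U\big(3j+\tfrac32\big),\qquad\beta_{2j+2}=U(3j+2)+4j+\tfrac{21}4 .$$
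The last two are $\alpha_{3m+1}=K-\frac14$ and $\alpha_{3m+2}=K+\frac14$.

We call the input $Q^+$ *admissible* if it is $0$ in state $\mathsf R_1$, lies in $\{0,\dots,2m\}$ in state $\mathsf F$, and is $1$ in all other states.

**Lemma 7.** *Under admissible input, a level advances by one arrow per step along*
$$\mathsf R_2\to(0,1)\to\dots\to(0,5)\to(1,1)\to\dots\to(m-1,5)\to\mathsf F\to\mathsf R_1\to\mathsf R_2,$$
*except that it stays in $(j,3)$ if $P^-\ne K$ and stays in $\mathsf F$ if $Q^+\ge1$. Moreover, $\Gamma$ has distance at least $\frac14$ from every $\beta_r$. The value $\Lambda$ has distance at least $\frac1{2U}$ from every $\alpha_\ell$, and at least $\frac14$ from $\alpha_{3j+1}$ for $j<m$.*

*Proof.* We have $0\le P^-/J\le\frac78$ if $P^-\ne K$, and $\frac{27}{16}\le K/J<\frac74$. Also $2m/U<\frac18$ and $8m+2<U/4$. All claims follow by comparing the entries below with the thresholds.

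| state | $\Lambda$ | $\Gamma-P^-/J$ | new $(P,S,Z)$ |
|---|---|---|---|
| $(j,1)$ | $J+3j+1+\frac{2j}U$ | $U(3j+1)+4j$ | $(3j+2,\,2j,\,j)$ |
| $(j,2)$ | $J+3j+2+\frac{2j}U$ | $U(3j+2)+4j$ | $(3j+2,\,2j+1,\,j)$ |
| $(j,3)$ | $J+3j+2+\frac{2j+1}U$ | $U(3j+2)+4j+4$ | $(3j+2,\,S',\,j)$ |
| $(j,4)$ | $J+3j+2+\frac{2j+2}U$ | $U(3j+2)+4j+8$ | $(3j+3,\,2j+2,\,j)$ |
| $(j,5)$, $j<m-1$ | $J+3j+3+\frac{2j+2}U$ | $U(3j+3)+4j+8$ | $(3j+4,\,2j+2,\,j+1)$ |
| $(m-1,5)$ | $K+\frac12+\frac{2m}U$ | $3mU+4m+4$ | $(K,\,2m,\,m-1)$ |
| $\mathsf F$, $Q^+\ge1$ | $K+JQ^++\frac{2m}U$ | $UK+4m+4$ | $(K,\,2m,\,m-1)$ |
| $\mathsf F$, $Q^+=0$ | $K+\frac{2m}U$ | $UK+4m+4$ | $(3m+1,\,2m,\,m-1)$ |
| $\mathsf R_1$ | $3m+1+\frac{2m}U$ | $U(3m+1)+4m+4$ | $(0,\,2m,\,0)$ |
| $\mathsf R_2$ | $J+\frac{2m}U$ | $8m$ | $(1,\,0,\,0)$ |

In the third row, $\Gamma-\beta_{2j+2}=P^-/J-\frac54$. So $S'=2j+2$ if $P^-=K$, and $S'=2j+1$ otherwise. ∎

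**Lemma 8.** *Start level $L$ in $\mathsf R_2$ and all other levels in $\mathsf F$. Then all inputs are always admissible, and level $L$ first reaches $\mathsf F$ after at least $m^L$ steps.*

*Proof.* We maintain the following invariant for each pair of consecutive levels.

- If the upper level is in $(j,2)$, the lower level is in $\mathsf R_1$.
- If the upper level is in $(j,3)$, the lower level is not in $\mathsf R_1$.
- Otherwise, the lower level is in $\mathsf F$.

The invariant holds initially and makes the input of the lower level admissible. Level $L$ never enters $\mathsf R_1$, so its input is admissible too.

By Lemma 7, the pair $((j,1),\mathsf F)$ becomes $((j,2),\mathsf R_1)$ and then $((j,3),\mathsf R_2)$. The upper level now waits with output $1$ until the lower level is in $\mathsf F$, and then moves to $(j,4)$. In all remaining states its output is at least $2$, so the lower level stays in $\mathsf F$. Hence the invariant is preserved.

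Let $t_i$ be the number of steps that level $i$ needs from $\mathsf R_2$ to $\mathsf F$, and put $t_0=0$. The description above gives $t_i=1+m(t_{i-1}+5)$. Thus $t_L\ge m^L$. ∎

The counter is deterministic, so its state changes in each of these $t_L$ steps.

**The Sites.** There are $2L+1$ clusters $A_L,M_L,A_{L-1},\dots,M_1,A_0$, ordered from left to right. Level $i$ uses $A=A_i$, $M=M_i$, and $A'=A_{i-1}$.

We describe level $i$ in *local coordinates*. Positions are measured from an origin $o_i$ in units of $\sigma^i$, tags are measured in units of $\sigma^{2i}$, and heights are unchanged. Passing to these coordinates divides all costs by $\sigma^{2i}$, so it preserves all comparisons.

Each cluster $C$ has a *home* $(x_C,y_C)$, consisting of a position and a tag:
$$A:\ (-2,0),\qquad M:\ (0,-1),\qquad A':\ (2,0).$$
We choose the origins with $o_i+2\sigma^i=o_{i-1}-2\sigma^{i-1}$, so that consecutive levels agree on the home of their common cluster. If the three centers are at home, a site with position $x$ and height $h$ has the costs
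$$(x+2)^2,\qquad x^2+2h,\qquad(x-2)^2\tag{3}$$
for $A$, $M$, and $A'$. The three cells meet at $(x,h)=(0,2)$.

Each level has the following *movable* sites. Each of them alternates between two clusters, and we call it *off* or *on* accordingly.

| site | weight | nominal position | height | tag | off → on | threshold $\theta$ |
|---|---|---|---|---|---|---|
| left switch $\ell\le3m+2$ | $w_\ell$ | $-1+h_\ell/2$ | $h_\ell$ | $y_\ell$ | $M\to A$ | $2U\alpha_\ell$ |
| right switch $r\le2m$ | $2$ | $1$ | $0$ | $0$ | $A'\to M$ | $\beta_r$ |
| lower valve $j\le m-1$ | $4$ | $1/2$ | $1$ | $0$ | $M\to A'$ | $(j-\frac12)H$ |
| upper valve $j\le m-1$ | $1$ | $0$ | $4$ | $0$ | $A'\to A$ | $(4j-2)H$ |

All indices start at $1$, and
$$w_\ell=U(P_\ell-P_{\ell-1}),\qquad y_\ell=H\,\frac{\zeta(P_\ell)-\zeta(P_{\ell-1})}{w_\ell}.$$
The left switches $\ell=3j+1$ with $1\le j<m$ are *tilted* and have $h_\ell=-4/U$. All other left switches have $h_\ell=0$.

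To supply the constant inputs at the two ends, we lower the thresholds of the left switches of level $L$ by $2UJ$. We lower those of the right switches of level $1$ by $K/J$.

At its nominal position, every movable site is tied in (3) between its two clusters, and the third cluster is worse by at least $4$. Its actual position is the nominal one plus
$$-\frac{\theta}{W\,(x_{\rm on}-x_{\rm off})},\tag{4}$$
where $x_{\rm on}$ and $x_{\rm off}$ are the home positions of its two clusters. Here $W=Um^{c_0}$ for a sufficiently large absolute integer constant $c_0$. We write $\operatorname{poly}(m)$ for quantities bounded in absolute value by a fixed power of $m$, independently of $L$ and $c_0$.

Finally, every cluster contains an *anchor* of weight $W$. We choose its position, tag, and height so that the cluster is balanced and has its center exactly at home when all movable sites are off. The height of the anchor is then a multiple of $1/W$ of size $\operatorname{poly}(m)/W$. Its position and tag are within $\operatorname{poly}(m)/W$ of home, in the coordinates of each level that uses the cluster.

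We represent a level in state $(P_\ell,S,Z)$ by turning on its first $\ell$ left switches, its first $S$ right switches, and its first $Z$ valves of each kind. In every state of the counter, exactly $Z$ tilted switches are then on.

**Lemma 9.** *In the partition representing a state of the counter, all clusters are balanced. In the coordinates of a level, the center of $C\in\{A,M,A'\}$ is $(x_C,y_C)+(\xi_C,\eta_C)/W$, up to errors $\operatorname{poly}(m)/W^2$, where*
$$\begin{aligned}
\xi_A&=UP+2\sigma Q^+, & \eta_A&=H\zeta(P),\\
\xi_M&=UP+2S, & \eta_M&=-H\zeta(P)-UP+2Q,\\
\xi_{A'}&=2Q+P^-/J,\qquad & \eta_{A'}&=H\zeta(P^-)/\sigma^2 .
\end{aligned}$$
*In these formulas, $Q^+$ is read as $0$ for level $L$, and $P^-$ is read as $0$ for level $1$.*

*Proof.* We compare with the partition in which all sites are off. A lower valve carries weighted height $4$ from $M$ to $A'$, and an upper valve carries $4$ from $A'$ to $A$. A tilted switch carries $-4$ from $M$ to $A$. Equally many of the three kinds are on, so these transfers form a circulation. Hence every cluster stays balanced.

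For the centers we use the weighted form of (1). Every cluster has weight $W+\operatorname{poly}(m)$, and the shifts (4) have size $\operatorname{poly}(m)/W$. Up to the stated error, we may therefore use nominal positions and divide by $W$. Turning a site on contributes as follows.

| site | to $\xi_A$ | to $\xi_M$ | to $\xi_{A'}$ |
|---|---|---|---|
| untilted left switch | $w_\ell$ | $w_\ell$ | $0$ |
| tilted left switch | $U-2$ | $U+2$ | $0$ |
| right switch | $0$ | $2$ | $2$ |
| lower valve | $0$ | $-2$ | $-6$ |
| upper valve | $2$ | $0$ | $2$ |

The level itself thus contributes $UP$, $UP+2S$, and $2S-4Z=2Q$. After converting units, the level above adds $2\sigma Q^+$ to $\xi_A$. The level below adds $UP^-/\sigma=P^-/J$ to $\xi_{A'}$.

Among the movable sites only left switches have nonzero tags. For those that are on, $\sum w_\ell y_\ell$ telescopes to $H\zeta(P)$. This gives $\eta_A$ and $\eta_{A'}$. Since $M$ has home tag $-1$, the left switches contribute $-H\zeta(P)-UP$ to $\eta_M$. The right switches and lower valves contribute $2S-4Z=2Q$. ∎

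**Lemma 10.** *The partitions representing the successive states in Lemma 8 form a $\frac1{20W}$-robust run.*

*Proof.* Balance was shown in Lemma 9. All heights lie in $[-\frac14,5]$, even after a change by $\frac1{20W}$. For large $c_0$, the three centers of every level are within $10^{-3}$ of home in both local coordinates.

*Clusters of other levels.* Suppose a site has local position $x\le-\frac32$ in some level. By (3), with centers at home, its costs for $M$ and $A'$ exceed its cost for $A$ by at least $|x|$. Moving the centers to their actual values changes each cost by less than $|x|/10$. So $A$ is strictly the best of the three. Symmetrically, $A'$ is best if $x\ge\frac32$.

Applying this level by level shows that the anchor of $A_i$ stays in $A_i$. It also shows that the anchor of $M_i$ and the movable sites of level $i$ can only choose among $A_i$, $M_i$, and $A_{i-1}$. By the gap of $4$ in (3), the anchor of $M_i$ stays in $M_i$, and each movable site chooses one of its own two clusters.

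*The choice of a movable site.* For a site with nominal position $x$ and height $h$, let
$$G_C=(x-x_C)\,\xi_C+h\,\eta_C .$$
Expanding the costs with (4) and Lemma 9 gives
$$\operatorname{cost}(p,\mathrm{off})-\operatorname{cost}(p,\mathrm{on})=\frac2W\big(G_{\rm on}-G_{\rm off}-\theta\big)+\frac{\operatorname{poly}(m)}{W^2}.\tag{5}$$
We claim that $G_{\rm on}-G_{\rm off}-\theta$ has absolute value at least $\frac14$, and that it is positive exactly when the site is on in the next state of the counter.

The claim implies the lemma. For large $c_0$, it gives (5) the correct sign and absolute value at least $\frac1{4W}$. Changing the height by $\frac1{20W}$ changes (5) by at most $\frac1{5W}$, because the tags of the two centers differ by less than $2$.

To prove the claim, we use the following consequences of Lemma 9:
$$0\le\xi_A\le20m^2U,\qquad0\le\xi_M\le8mU,\qquad0\le\xi_{A'}\le U,$$
$$|\eta_M+H\zeta(P)|\le8mU,\qquad0\le\eta_{A'}\le1 .$$

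- **Untilted left switch $\ell$.** Here $G_A-G_M-\theta=\xi_A+\xi_M-\theta=2U(\Lambda-\alpha_\ell)$. By Lemma 7, its absolute value is at least $1$.

- **Tilted left switch $\ell$.** There is an additional term $h_\ell\big(\frac12(\xi_A-\xi_M)+\eta_A-\eta_M\big)$. Its absolute value is at most $\frac4U\cdot2Hm=0.4\,U$. By Lemma 7, the main term $2U(\Lambda-\alpha_\ell)$ has absolute value at least $0.5\,U$.

- **Right switch $r$.** Here $G_M-G_{A'}-\theta=\xi_M+\xi_{A'}-\theta=\Gamma-\beta_r$. By Lemma 7, its absolute value is at least $\frac14$.

- **Lower valve $j$.** Here $G_{A'}-G_M=-\frac32\xi_{A'}+\eta_{A'}-\frac12\xi_M-\eta_M$. This is within $14mU<H/4$ of $H\zeta(P)$. So it exceeds $(j-\frac12)H$ exactly when $j\le\zeta(P)$, and the margin is at least $H/4$ in either case.

- **Upper valve $j$.** Here $G_A-G_{A'}=2\xi_A+4\eta_A+2\xi_{A'}-4\eta_{A'}$. This is within $H$ of $4H\zeta(P)$. So it exceeds $(4j-2)H$ exactly when $j\le\zeta(P)$, and the margin is at least $H$ in either case.

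The identities for the switches also hold in levels $1$ and $L$, by the adjustment of their thresholds. The five cases are precisely the update rules for $P$, $S$, and $Z$. ∎

*Proof of Proposition 6.* The total weight is at most $4LW$, and all heights are multiples of $1/W$. By Lemmas 5, 8, and 10, there is a planar instance with at most $8LW$ points and spread at most $1440LW^2$ that needs at least $m^L$ iterations. Since $W=2000m^{c_0+3}$ and $m\ge2$, both bounds are at most $Lm^D$ for a constant $D$. ∎

*Proof of Theorem 2.* We choose $m$ and $L$ as follows.

- If $n/k\ge2^D$, let $m=\lfloor(n/k)^{1/D}\rfloor\ge(n/k)^{1/(2D)}$ and $L=\lfloor k/2\rfloor-1\ge k/5$.
- Otherwise, let $m=2$ and $L=\lfloor k/2^{D+2}\rfloor$.

In both cases $2L+1<k$, $Lm^D\le n/2$, and $m^L\ge\frac12(n/k)^{ck}$ for a constant $c>0$. If $L=0$, there is nothing to prove.

Take the instance of Proposition 6 and scale it to smallest distance $1$. Its diameter is then at most $n$. At least $n/2\ge k$ points and $r=k-2L-1\ge1$ centers remain to be placed.

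Put $r-1$ of these points at unit spacing on a segment, each with its own center. Put the others at unit spacing on a second segment, with one center at their mean. Place the three groups at mutual distances between $2n$ and $10n$. No point ever joins a center of another group, so the run is unaffected. The spread is $O(n)$. ∎

*Proof of Corollary 3.* The first claim is Theorem 2 with $k=\lfloor n/2\rfloor$.

For the second, apply Proposition 6 with $m=2$ and $L=\lfloor\sqrt n/2^D\rfloor$. After scaling to smallest distance $1$, the instance has diameter at most $\sqrt n$. Put the remaining points into a square unit grid of side $O(\sqrt n)$, with one center at their mean. Place this grid at a distance that is a sufficiently large constant multiple of $\sqrt n$. ∎

## 5 Conclusion

We have determined the worst-case number of iterations of the $k$-means method in the plane, up to the constant in the exponent. The lower bound holds for spread $O(n)$. Together with [6] and [13], this decides the conjecture of Har-Peled and Sadri in every dimension: it holds only on the line. Up to scaling, the sets in Proposition 6 are even arbitrarily small perturbations of integer points on a line.

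Several questions remain. We have not optimized the constants in the exponent, and our bounds do not show whether the dependence on $d$ in $n^{O(kd)}$ is necessary. Our initial centers are the means of a clustering and lie very close together. It would be interesting to know whether planar instances of small spread can also be slow when the initial centers must be data points.
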